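\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Semisimple quotients of homotopy categories]{Semisimple quotients of homotopy categories of supergroups and their Tannaka groups}
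\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heidersdorf and Weissauer attach a homotopy category $Ho\T$ to a quasireductive supergroup $G$ and a subgroup $G_0\subset H\subset G$. We show for every such pair that the quotient of $Ho\T$ by its largest tensor ideal is the semisimple representation category of a supergroup scheme. We compute the endomorphisms of the unit object and thereby decide when this ideal is the ideal of negligible morphisms. This settles their conjecture for basic classical supergroups. For $GL(n|n)$ we determine the derived connected Tannaka group generated by the irreducible representations. As a consequence the exceptional selfdual cases left open in the semisimplification of $Rep(GL(n|n))$ do not occur. We also find a family of relations which corrects the known description of that group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
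\tableofcontents

\section{Introduction}

\subsection{The homotopy category of a Frobenius pair}
Let $k$ be algebraically closed of characteristic $0$. Let $G$ be an algebraic supergroup with reductive even part $G_0$, and let $G_0\subset H\subset G$. We write $\T$ for the category of finite dimensional representations of $G$ with even morphisms, and $\C$ for its ind-category. Heidersdorf and Weissauer \cite{HW} construct a monoidal model structure on $\C$ whose weak equivalences are the maps that restrict to stable equivalences of $H$-modules. The image of $\T$ generates a rigid triangulated tensor category $Ho\T\subset Ho\C$, which we take to be closed under direct summands. It is zero exactly if the trivial $H$-module is projective. We exclude this case throughout.

For $G=GL(m|n)$ and the subgroup $H=P^+$ of upper triangular block matrices, they prove that the quotient $Ho\T/\N$ by the negligible morphisms is the semisimple representation category of an affine supergroup scheme \cite[\S16.6]{HW}. They identify this supergroup for $n=1$, and they conjecture that the theorem holds for all basic classical $G$ and all $H$ \cite[\S11.4]{HW}.

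\subsection{Semisimplicity for all pairs}
The ideal $\N$ has two descriptions in \cite{HW}: by the vanishing of traces, and as the largest proper tensor ideal. They agree if $\End(\one)=k$, but this can fail. We keep $\N$ for the first ideal and write $\N_{max}$ for the second. Let $\g_1$ and $\h_1$ be the odd parts of the Lie superalgebras of $G$ and $H$, and put $\n=\g_1/\h_1$ and $d=\dim\h_1$.

\begin{theorem*}(Theorems \ref{end} and \ref{semisimple})
For every pair $(H,G)$ the ideal $\N_{max}$ exists, and $Ho\T/\N_{max}$ is the semisimple representation category of an affine supergroup scheme. The category $Ho\T/\N$ is semisimple if and only if $\End(\one)=k$. This holds if $d$ is even. If $d$ is odd, then as a vector space
\[ \End_{Ho\T}(\one)\ \cong\ k\times\prod_{b\geq1}\bigl(S^{b-1}\h_1\otimes\Lambda^d\h_1\otimes S^b\n^*\bigr)^{G_0}. \]
\end{theorem*}

\begin{corollary*}(Corollary \ref{basic})
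For connected basic classical $G$ the conjecture holds for the trace ideal $\N$, except when $\g$ is $\mathfrak{sl}(n|n)$ or $\mathfrak{psl}(n|n)$, $n$ is odd and $H\neq G$. In these cases it is false for $\N$.
\end{corollary*}

\subsection{The $GL(n|n)$-case}
In Part \ref{part2} we ask which group appears for the pair $(P^+,GL(n|n))$, $n\geq2$. Let $X_\lambda$ be the irreducible representations of positive superdimension, and let $B$ be the even Berezin character. The $X_\lambda$ generate Tannakian categories
\[ Rep(K_n)\subset Ho\T/\N,\qquad Rep(H_n)\subset\T/\N, \]
where $K_n\subset H_n$ are pro-reductive groups. Let $V_\lambda$ be the representation attached to $X_\lambda$.

The group $H_n$ is the subject of \cite{HW23}. The possibility that $V_\lambda$ splits into two Lagrangian halves under $H_n^0$ is left open there. These \emph{exceptional cases} are conjectured not to exist. The smallest undecided weight is $[3,2,1,0]$ for $GL(4|4)$, see \cite[\S1.2]{HW25}.

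\begin{theorem*}(Theorem \ref{irreducible})
Every $V_\lambda$ is irreducible under $K_n^0$. In particular there are no exceptional cases.
\end{theorem*}

We call an innermost cup of the cup diagram of $\lambda$ a \emph{leaf}.

\begin{theorem*}(Theorem \ref{derived})
The groups $K_n^0$ and $H_n^0$ have the same derived group, namely
\[ G_n\ =\ \prod_{t\geq2}SL(\min(t,n))\ \times\ \prod_\lambda G_\lambda . \]
Here $\lambda$ runs over the diagrams with at least three leaves, up to translation and reflection. The group $G_\lambda$ is $SO(V_\lambda)$ or $Sp(V_\lambda)$ if the diagram is symmetric, and $SL(V_\lambda)$ otherwise. The diagrams with two leaves at distance $t$ give the fundamental representations of the factor $SL(\min(t,n))$.
\end{theorem*}

For $n\geq4$ this disagrees with \cite[Theorem 1.8]{HW23}, where every class of diagrams contributes a factor of its own. The reason is the family of relations in Theorem \ref{wedge}. The first new one says that $X_{[2,2,0,0]}$ is a direct summand of $\Lambda^2X_{[3,0,0,0]}$. So the group $SO(6)$ of the former is a quotient of the group $SL(4)$ of the latter.

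\subsection{Comparison with $\T/\N$}
It is suggested in \cite[\S1.8]{HW} that the irreducible representations generate the same semisimple category in $\T$ as they do in $Ho\T$, where cones are allowed in the latter. This is false for $GL(n|n)$, $n\geq2$ (Proposition \ref{larger}). Without cones it amounts to $K_n=H_n$. We deduce this equality, and the connectedness of $H_n$, from the last theorem and the determinant formula of \cite{HW23} (Corollary \ref{equal}). No other proof in this article uses a result of \cite{HW23}.

\subsection{Methods and earlier work}
Semisimplicity comes, as in \cite{HW}, from the trace argument of Jannsen and Andr\'e--Kahn \cite{AK}. We apply it to the restriction to $H$. Negative Tate cohomology appears in our formula for $\End(\one)$, as it does in Carlson's work on localized stable categories of finite group schemes \cite{Ca}.

The main new tool for $GL(n|n)$ is a tensor functor to pairs of lattices over the cohomology ring of $G$. It is fully faithful on irreducible objects, in analogy with Soergel's functor \cite{So}, and the proof uses parity arguments in the style of \cite{CPS}. The induction along $H_{n-1}\to H_n$, and the use of monoidal sections to define this map, are taken from \cite{HW23}.

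\subsection{Outlook}
We do not determine the supergroup of the whole category $Ho\T/\N$, and Part \ref{part2} treats only $m=n$. We have no independent proof of the determinant formula used in Corollary \ref{equal}.

\part{Semisimple quotients for arbitrary Frobenius pairs}

\section{Morphisms in the homotopy category}

\subsection{Conventions}
We write $[X,Y]$ for morphisms in $Ho\C$ and put $F(A)=U(\g)\otimes_{U(\h)}A$. The following facts are contained in \cite[\S\S3--7]{HW}.
\begin{enumerate}[label=\textbf{H.\arabic*}]
\item\label{H1} $Ho\C$ is a triangulated tensor category with direct sums, computed in $\C$. Restriction is a triangulated tensor functor from $Ho\C$ to the stable category of $H$, and it detects isomorphisms.
\item\label{H2} $F(A)$ is cofibrant and $F(A)\otimes X\cong F(A\otimes X)$. Hence $[F(A)\otimes X,Y]$ is the space $\underline{\Hom}_H(A\otimes X,Y)$ of stable $H$-morphisms.
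\end{enumerate}
By the Krull--Schmidt theorem the finite dimensional $H$-modules form, up to isomorphism, a thick subcategory of the stable category. So objects of $Ho\T$ restrict to objects of this subcategory.

\subsection{The Koszul tower}
We regard $S^b\n$ as an $H$-module of parity $b$. The modules $M_b=F(S^b\n)$ form the relative Chevalley--Eilenberg complex $\cdots\to M_1\to M_0\to\one$. Let $M_b^{(p)}\subset M_b$ be the image of $U_{\leq p-b}(\g)\otimes S^b\n$. The $M^{(p)}_\bullet$ are $H$-stable subcomplexes, and their successive quotients are the homogeneous parts of the Koszul complex $\Lambda\n\otimes S\n$. Hence $M_\bullet$ and all $M_\bullet^{(p)}$, $p\geq0$, resolve $\one$. Define $Z_0=\one$ and $Z_{b+1}=\ker(M_b\to Z_b)$. We obtain morphisms
\[ \one=Z_0\to Z_1[1]\to Z_2[2]\to\cdots \]
in $Ho\T$. For $X,Y\in Ho\T$ put
\[ A_b^i=[Z_b[b]\otimes X,Y[i]],\qquad E_b^i=\underline{\Hom}_H(S^b\n\otimes X,Y[i-b]). \]
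The spaces $E^i_b$ are finite dimensional, and \ref{H2} gives exact sequences
\begin{equation}\label{tower}
\cdots\to E_b^{i-1}\to A^i_{b+1}\to A^i_b\to E^i_b\to A_{b+1}^{i+1}\to\cdots .
\end{equation}

\begin{lem}\label{limits}
For $b'\gg b$ the map $Z_b[b]\to Z_{b'}[b']$ restricts to zero on $H$. Moreover $\varprojlim_bA^i_b=\varprojlim^1_bA^i_b=0$.
\end{lem}

\begin{proof}
The map is the class of the extension
\[ 0\to Z_{b'}\to M_{b'-1}\to\cdots\to M_b\to Z_b\to0. \]
Let $p=b+\dim\n$ and $b'>p$. Then $M_b^{(p)}=M_b$ and $M_{b'}^{(p)}=0$. Over $H$ the extension therefore contains the exact sequence $0\to0\to M^{(p)}_{b'-1}\to\cdots\to M_b^{(p)}\to Z_b\to0$, so its class vanishes.

It follows that the endomorphism $1-\mathrm{shift}$ of $\bigoplus_bZ_b[b]\otimes X$ is invertible after restriction to $H$. By \ref{H1} it is invertible in $Ho\C$. Now apply $[-,Y[i]]$.
\end{proof}

Let $I_b\subset[X,Y]$ be the image of $A_b^0$. These subspaces form an ideal of $Ho\T$.

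\begin{cor}\label{complete}
The $I_b$ have finite codimension, and $[X,Y]=\varprojlim\,[X,Y]/I_b$.
\end{cor}

\begin{proof}
By \eqref{tower} the map $A^0_b\to A_0^0$ has finite dimensional kernel and cokernel. A tower of finite dimensional spaces has vanishing $\varprojlim^1$. Hence Lemma \ref{limits} implies $\varprojlim I_b=\varprojlim^1I_b=0$.
\end{proof}

\subsection{The endomorphisms of the unit}

\begin{thm}\label{end}
If $d$ is even, then $[\one,\one]=k$. If $d$ is odd, then
\[ [\one,\one]\ \cong\ k\times\prod_{b\geq1}\bigl(S^{b-1}\h_1\otimes\Lambda^d\h_1\otimes S^b\n^*\bigr)^{G_0}. \]
\end{thm}

\begin{proof}
Take $X=Y=\one$. Then $E_b^i$ is the even part of the Tate cohomology $\hat H^{i-b}(H,S^b\n^*)$. To compute it, splice the projective resolution $P_a=U(\h)\otimes_{U(\g_0)}S^a\h_1$ of $\one$ with its dual. The module $P_a^\vee$ is induced from the $G_0$-module $S^a\h_1^*\otimes\Lambda^d\h_1^*$. So $E^\bullet_b$ is the cohomology of a complex whose term in degree $i$ is the even part of
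\begin{align*}
&(S^{i-b}\h_1^*\otimes S^b\n^*)^{G_0} &&\text{if } i\geq b,\\
&(S^{b-i-1}\h_1\otimes\Lambda^d\h_1\otimes S^b\n^*)^{G_0} &&\text{if } i<b.
\end{align*}
The first space is pure of parity $i$, and the second is pure of parity $i+d+1$.

Let $d$ be even. Then $E^0_b=0$ for $b\geq1$, so the maps $A^0_{b+1}\to A^0_b$ are surjective for $b\geq1$. Lemma \ref{limits} gives $A_1^0=0$. Hence $[\one,\one]$ embeds into $E_0^0=k$, and it is nonzero by our standing assumption.

Let $d$ be odd. Then the complex is concentrated in even degrees and equals its cohomology. The same argument gives $A^i_b=0$ for odd $i$ and all $b$. So \eqref{tower} yields $I_b/I_{b+1}=E^0_b$, and we conclude by Corollary \ref{complete}.
\end{proof}

\section{Semisimple quotients}

\subsection{The largest tensor ideal}
Recall that $f\colon X\to Y$ lies in $\N$ if $\mathrm{tr}(gf)=0$ for all $g\colon Y\to X$. Suppose $\End(\one)$ is local with residue map $\varepsilon$. Then the condition $\varepsilon(\mathrm{tr}(gf))=0$ defines a tensor ideal $\N_{max}$. It contains every proper tensor ideal, since an ideal containing $f$ contains all $\mathrm{tr}(gf)$.

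\begin{thm}\label{semisimple}
Let $(H,G)$ be any Frobenius pair with $Ho\T\neq0$.
\begin{enumerate}
\item The ring $[\one,\one]$ is local with residue field $k$.
\item $Ho\T/\N_{max}$ is the semisimple representation category of an affine supergroup scheme.
\item $Ho\T/\N$ is semisimple if and only if $[\one,\one]=k$, and then $\N=\N_{max}$.
\end{enumerate}
\end{thm}

\begin{proof}
Since the trivial $H$-module is not projective, projective $H$-modules are negligible. Restriction therefore gives a tensor functor
\[ \Psi\colon Ho\T\longrightarrow Rep(H)/\N \]
to a semisimple abelian tensor category with finite dimensional morphism spaces. Let $\varepsilon\colon[\one,\one]\to k$ be the induced map. If $\varepsilon(f)\neq0$, then $f$ is invertible by \ref{H1}. This proves (1).

We have $\varepsilon(\mathrm{tr}f)=\mathrm{tr}\,\Psi(f)$. So $[X,X]/\N_{max}$ is the quotient of the finite dimensional algebra $\Psi([X,X])$ by the kernel of its trace form. This kernel contains the radical, because nilpotent endomorphisms in an abelian tensor category have trace zero. Hence $[X,X]/\N_{max}$ is a semisimple algebra.

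By Lemma \ref{limits} we have $I_b\subset\N_{max}$ for large $b$. Idempotents lift along surjections of finite dimensional algebras. By Corollary \ref{complete} they therefore lift from $[X,X]/\N_{max}$ to $[X,X]$. There they split, since $Ho\C$ has countable sums. Thus $Ho\T/\N_{max}$ is idempotent complete with semisimple endomorphism algebras, hence semisimple abelian.

Each $\Psi(X)$ is killed by a Schur functor, and the same Schur functor kills $X$ modulo $\N_{max}$. Now (2) follows from Deligne's theorem \cite{D}.

Finally $\N(\one,\one)=0$. So the unit of $Ho\T/\N$ has the local endomorphism ring $[\one,\one]$, which is semisimple only if it equals $k$. This proves (3).
\end{proof}

\subsection{Basic classical supergroups}

\begin{cor}\label{basic}
Let $G$ be connected, and let $\g$ be one of $\mathfrak{gl}(m|n)$, $\mathfrak{sl}(m|n)$, $\mathfrak{psl}(n|n)$, $\mathfrak{osp}(m|2n)$, $D(2,1;\alpha)$, $G(3)$, $F(4)$. If $\g$ is $\mathfrak{sl}(n|n)$ or $\mathfrak{psl}(n|n)$ with $n$ odd and $H\neq G$, then $[\one,\one]$ is infinite dimensional and $Ho\T/\N$ is not semisimple. In all other cases $Ho\T/\N$ is the semisimple representation category of an affine supergroup scheme.
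\end{cor}

\begin{proof}
If $H=G$, then $\n=0$ and $[\one,\one]=k$. Otherwise $\h_1$ is a proper nonzero submodule of $\g_1$, so $\g$ is of type $\mathfrak{gl}$, $\mathfrak{sl}$, $\mathfrak{psl}$ or $\mathfrak{osp}(2|2n)$. Unless $\g$ is $\mathfrak{sl}(n|n)$ or $\mathfrak{psl}(n|n)$, a central element of $\g_0$ acts by $1$ on both $\h_1$ and $\n^*$. Then the invariants in Theorem \ref{end} vanish.

In the two remaining cases $d=n^2$, so we may assume that $n$ is odd. Up to symmetry $\h_1\cong\n^*\cong\V_0\otimes\V_1^*$, where $\V=k^{n|n}$, and the character $\det\V_0\otimes\det\V_1^*$ is trivial. By Cauchy's formula $S^{a+nj}\h_1$ contains $\Lambda^a\V_0\otimes\Lambda^a\V_1^*$ for all $j\geq0$. The modules with $a=(n-1)/2$ and $a=(n+1)/2$ are dual to each other. So there are nonzero invariants for every $b=(n+1)/2+nj$.
\end{proof}

\part{The Tannaka group in the $GL(n|n)$-case}\label{part2}

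From now on $G=GL(n|n)$ and $H=P^+$. We write $\T=\T_n$ when $n$ matters.

\section{Irreducible representations and Tannaka groups}

\subsection{Cup diagrams}
Let $\V=\V_0\oplus\V_1$ be the standard representation, and write $\g=\g^-\oplus\g_0\oplus\g^+$ with $\g^+=\Hom(\V_1,\V_0)$. The \emph{degree} of a weight is the sum of its first $n$ entries. The highest weights of the principal block are
\[ \lambda=[\lambda_1,\dots,\lambda_n]=(\lambda_1,\dots,\lambda_n\,|-\lambda_n,\dots,-\lambda_1). \]
Let $L_0(\lambda)$ be the irreducible $G_0$-module of highest weight $\lambda$. Let $X_\lambda$, $\Delta_\lambda$ and $\nabla_\lambda$ be the irreducible, Kac and anti Kac modules with even highest weight vector. Put $B=X_{[1,\dots,1]}$. The twisted dual $M^*$ is $M^\vee$ twisted by the automorphism $\tau(x)=-x^{st}$. It commutes with tensor products, fixes $X_\lambda$, and exchanges $\Delta_\lambda$ and $\nabla_\lambda$.

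Label the integers $\lambda_j-j+1$ by $\vee$ and all others by $\wedge$. Matching each $\vee$ with a $\wedge$ to its right, as one matches brackets, gives $n$ cups. We identify $\lambda$ with this set of cups. The \emph{position} of a cup $C=(a,b)$ is $p(C)=(a+b-1)/2$, and $C$ is a \emph{leaf} if $b=a+1$. Two diagrams are \emph{congruent} if they differ by a translation or a reflection. A diagram is \emph{symmetric} if a reflection preserves it. If $C_1,\dots,C_q$ are the outer cups from left to right, we put $\lambda^{(i)}=\lambda\setminus\{C_i\}$.

We use the following known results. Parity shifts are ignored in \ref{R3} and \ref{R4}.
\begin{enumerate}[label=\textbf{R.\arabic*}]
\item\label{R1} Morphisms in $Ho\T$ between objects of $\T$ are those of the Verdier quotient of $D^b(\T)$ by the thick subcategory generated by the anti Kac modules. They form finite dimensional spaces. The Duflo--Serganova tensor functor $DS\colon\T_n\to\T_{n-1}$ factors through $Ho\T_n$. See \cite[\S\S13.4, 13.5, 15.3]{HW}.
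\item\label{R2} $DS(X_\lambda)\cong\bigoplus_iX_{\lambda^{(i)}}$, and $DS^n$ kills the irreducible modules of the other blocks. Duality reflects the diagram by $a\mapsto1-a$, and tensoring with $B$ translates it by $1$. See \cite[Theorem 16.1, Proposition 21.1]{HW21}.
\item\label{R3} On the principal block $\V\otimes-=\bigoplus_{i\in\Z}\theta_i$. The exact functor $\theta_i$ lands in the block with labels $\circ\times$ at $(i,i+1)$, and these blocks have distinct central characters. The module $\theta_iX_\lambda$ is zero unless $(i,i+1)$ is a leaf. In that case it is irreducible, and its diagram is obtained by replacing the leaf by $\circ\times$. Suppose $\nu',\nu,\kappa$ carry $\vee\wedge$, $\wedge\vee$, $\circ\times$ at $(i,i+1)$ and agree elsewhere. Then the left adjoint $\theta_i'$ gives an exact sequence $0\to\Delta_\nu\to\theta_i'\Delta_\kappa\to\Delta_{\nu'}\to0$. See \cite[\S2]{BS}.
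\item\label{R4} $\Ext^j(\Delta_\kappa,L(\kappa'))=0$ unless $\kappa,\kappa'$ lie in one block and $j\equiv\ell(\kappa')-\ell(\kappa)$ modulo $2$. Here $\ell$ is the sum of the vertices labelled $\vee$, after those labelled $\circ$ or $\times$ have been deleted and the rest renumbered. See \cite[Theorem 4.51]{B}.
\end{enumerate}

\subsection{Even categories}
Call an idempotent complete rigid symmetric $k$-linear category $\A$ \emph{even} if it has finite dimensional morphism spaces, $\End(\one)=k$, and a tensor functor to vector spaces. Then $\A/\N\cong Rep(\Gamma_\A)$ for a pro-reductive group $\Gamma_\A$. Its irreducible representations are the indecomposable objects of nonzero dimension \cite{AK,D}.

We need the splitting theorem of Andr\'e--Kahn and O'Sullivan \cite[16.1.1(a)]{AK}, \cite[Theorem 1.1]{OS}: \emph{if every object of $\A$ is killed by an exterior power, then $\A\to\A/\N$ has a symmetric monoidal section.}

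\begin{lem}\label{functorial}
A tensor functor $\Theta\colon\A\to\mathcal B$ of even categories gives a homomorphism $\Gamma_{\mathcal B}\to\Gamma_\A$ along which each $X$ restricts to $\Theta(X)$.
\end{lem}

\begin{proof}
Let $\A'$ be the quotient of $\A$ by the morphisms that factor through an object of dimension zero. Then $\Lambda^{\dim X+1}X=0$ in $\A'$, and $\Theta$ induces a functor $\A'\to\mathcal B/\N$. Compose it with a section $\A/\N\to\A'$.
\end{proof}

Let $\T^+_n\subset\T_n$ and $\mathcal H_n^+\subset Ho\T_n$ be the full subcategories generated by the $X_\lambda$ under sums, tensor products and direct summands. They are even by \ref{R1}, \ref{R2} and Theorem \ref{end}. Their groups are $H_n$ and $K_n$. Lemma \ref{functorial} gives homomorphisms
\[ H_{n-1}\to K_n\hookrightarrow H_n\qquad\text{with}\qquad V_\lambda|_{H_{n-1}}=\bigoplus_iV_{\lambda^{(i)}}. \]
The second map is an embedding because the $V_\lambda$ generate $Rep(K_n)$. We have $H_1=\mathbb G_m$. The dimension of $V_\lambda$ is the number of ways to dismantle $\lambda$ by removing one outer cup at a time.

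\section{Cohomology and parity}

\subsection{Two cohomology classes}
Let $\Pi$ be the parity shift. On $D^b(\T)$ put $\Sigma=\Pi[1]$. This is the tensor product with an invertible object of dimension $+1$. Define
\[ \Hom^{ev}(X,Y)=\bigoplus_i\Hom(X,\Sigma^iY),\qquad \Hom^{odd}(X,Y)=\Hom^{ev}(X,\Pi Y), \]
and let $\Hom^\bullet$ be their sum. Distinguished triangles give exact hexagons for these functors.

For a module $M$ the space $\Hom^\bullet(\one,M)=H^\bullet(\g,\g_0;M)$ is the cohomology of the complex of $G_0$-equivariant polynomial maps
\[ f\colon\g^+\times\g^-\to M,\qquad (df)(x,y)=(x+y)f(x,y). \]
The part $\Hom^{ev}$ comes from the maps with even values. For $M=\one$ we get $R=k[c_1,\dots,c_n]$, where the $c_i$ are the elementary symmetric functions of the eigenvalues of $xy$. The functions $\xi=\det x$ and $\eta=\det y$ define morphisms
\[ \xi\colon\one\to\Sigma^nB,\qquad\eta\colon\one\to\Sigma^nB^{-1},\qquad \xi\eta=c_n. \]

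\begin{lem}\label{torsionfree}
The $k[\g^+]$-module $N=H^\bullet(\g^+,X_\lambda)$ is represented by cocycles with even values, and $\xi$ acts injectively on it.
\end{lem}

\begin{proof}
We have $\Hom_{G_0}(L_0(\nu),N^j)=\Ext^j(\Delta_\nu,X_\lambda)$. By \ref{R4} this vanishes unless $\nu$ is in the principal block and $j\equiv\deg\lambda-\deg\nu$. The corresponding cocycles take values in degree $\deg\nu+j\equiv\deg\lambda$, so their values are even.

Let $\nu',\nu,\kappa$ be as in \ref{R3}, so that $\deg\nu'=\deg\nu-1$. By \ref{R3} and \ref{R4} the space $\Ext^j(\theta'_i\Delta_\kappa,X_\lambda)=\Ext^j(\Delta_\kappa,\theta_iX_\lambda)$ vanishes unless $j\equiv\deg\lambda-\deg\nu'$. Its map to $\Ext^j(\Delta_\nu,X_\lambda)$ is therefore zero, and the boundary map
\begin{equation}\label{boundary}
\Ext^j(\Delta_\nu,X_\lambda)\to\Ext^{j+1}(\Delta_{\nu'},X_\lambda)
\end{equation}
is injective. The extension class in $\Ext^1(\Delta_{\nu'},\Delta_\nu)$ is given by a $G_0$-map $\g^+\otimes L_0(\nu')\to\Delta_\nu$. For degree reasons this map lands in $L_0(\nu)$. Hence \eqref{boundary} sends $f\colon L_0(\nu)\to N$ to a composite
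\[ L_0(\nu')\to(\g^+)^*\otimes L_0(\nu)\to(\g^+)^*\otimes N\to N. \]
So a $G_0$-stable submodule of $N$ that contains $L_0(\nu)$ also contains $L_0(\nu')$. Moving the $\vee$'s to the left one at a time, we see that it contains $L_0(\nu)\otimes B^{-a}$ for all $a\geq0$.

If $\xi$ had a kernel, some such submodule would be a quotient of $L_0(\nu)\otimes k[\g^+]/\xi$. Then $\End L_0(\nu)$ and $B^a\otimes k[\g^+]/\xi$ would have a common constituent for every $a$. But $k[\g^+]/\xi$ is the sum of the $S_\alpha\V_0^*\otimes S_\alpha\V_1$ over the partitions $\alpha$ with fewer than $n$ rows. So every highest weight of $B^a\otimes k[\g^+]/\xi$ has first entry $a$. This is a contradiction for large $a$.
\end{proof}

\subsection{A regular sequence}

\begin{lem}\label{parity}
Let $X,Y$ be bounded complexes in the principal block. If $\Hom^{odd}(X,\nabla_\nu)=0=\Hom^{odd}(\Delta_\nu,Y)$ for all $\nu$, then $\Hom^{odd}(X,Y)=0$.
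\end{lem}

\begin{proof}
Recall that $\Hom^\bullet(\Delta_\nu,\nabla_\kappa)$ is $k$ for $\nu=\kappa$ and zero otherwise. Let $e$ be the largest degree of a weight in the cohomology of $X$, and let $\deg\nu=e$. Composition is a perfect pairing between $\Hom^\bullet(\Delta_\nu,X)$ and $\Hom^\bullet(X,\nabla_\nu)$. Indeed, it suffices to check this for $X_\mu$ with $\deg\mu\leq e$. For degree reasons both spaces are then $k$ if $\mu=\nu$, and zero otherwise.

So $\Hom^\bullet(\Delta_\nu,X)$ is even. Let $X'$ be the cone of
\[ \bigoplus_{\deg\nu=e}\Hom^\bullet(\Delta_\nu,X)\otimes\Delta_\nu\longrightarrow X. \]
The weights in the cohomology of $X'$ have degree less than $e$, and the top cohomological degree has not increased. The space $\Hom^\bullet(X',\nabla_\kappa)$ is zero if $\deg\kappa=e$ and equals $\Hom^\bullet(X,\nabla_\kappa)$ otherwise. Thus $X'$ again satisfies the hypothesis. The hypothesis on $Y$ shows that $\Hom^{odd}(X',Y)\to\Hom^{odd}(X,Y)$ is onto.

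Hence a morphism $X\to\Pi\Sigma^iY$ factors through all iterates $X^{(j)}$. The space $\Hom(X^{(j)},\Pi\Sigma^iY)$ is built from groups $\Ext^a(M,M')$ between cohomology modules of $X^{(j)}$ and of $Y$, with $a$ bounded independently of $j$. Such a group is a subquotient of $\Hom_{G_0}(S^a\g_1\otimes M,M')$. It vanishes for large $j$, since the degrees in $M$ tend to $-\infty$.
\end{proof}

For $M\in D^b(\T)$ put $\mathbb M(M)=\bigoplus_{a\in\Z}\Hom^\bullet(\one,M\otimes B^a)$.

\begin{prop}\label{regular}
For $M=X_\lambda^\vee\otimes X_\mu$ the class $\xi$ acts injectively on $\mathbb M(M)$, and $\eta$ acts injectively on $\mathbb M(M)/\xi$.
\end{prop}

\begin{proof}
By Lemma \ref{torsionfree} the objects $X_\mu$ and $X_\mu\otimes\Cone(\xi)$, and their twists by $B^a$, satisfy the hypothesis on $Y$ in Lemma \ref{parity}. The automorphism $\tau$ exchanges $\xi$ and $\eta$ up to sign. Applying the twisted dual, we see that $X_\lambda$ and $X_\lambda\otimes\Cone(\eta)^\vee$ satisfy the hypothesis on $X$. So $\mathbb M$ has no odd part on any of
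\[ M,\qquad M\otimes\Cone(\xi),\qquad M\otimes\Cone(\xi)\otimes\Cone(\eta). \]
The exact hexagons of the two cones give the claim.
\end{proof}

\section{Pairs of lattices}

In this section $n\geq2$.

\subsection{The functors $E^\pm$}
Let $E^+(M)$ and $E^-(M)$ be the components with $a=0$ of $\mathbb M(M)[\xi^{-1}]$ and $\mathbb M(M)[\eta^{-1}]$. They are cohomological functors from $D^b(\T)$ to graded $R$-modules, and $E^+(M)[c_n^{-1}]=E^-(M)[c_n^{-1}]$.

\begin{lem}\label{free}
On $\T^+_n$ the functors $E^\pm$ are tensor functors to free even $R$-modules of finite rank.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $E^+$. Let $x_0\in\g^+$ be the unit matrix, and let $M_{x_0}$ be the cohomology of $x_0$ on $M$. The set $\{\xi\neq0\}\subset\g^+$ is the orbit of $x_0$. So $H^\bullet(\g^+,M)[\xi^{-1}]$ consists of the sections of the homogeneous bundle with fibre $M_{x_0}$ on this affine orbit. By Lemma \ref{torsionfree} the space $M_{x_0}$ is even for $M=X_\lambda$. Since $M\mapsto M_{x_0}$ is a tensor functor, it is even for all $M\in\T_n^+$.

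The stabilizer of $x_0$ is the diagonal $GL(n)$. Restricting equivariant maps to $x=x_0$ shows that $E^+(M)$ is the cohomology of $(M\otimes k[\g^-])^{GL(n)}$ with differential $x_0+y$. Filter this complex by the order in $y$. The filtration is finite in each degree. The group $GL(n)$ acts trivially on $M_{x_0}$, since its Lie algebra is $[x_0,\g^-]$. So the first page of the spectral sequence is $M_{x_0}\otimes R$. It is even, so the sequence degenerates.

Hence $E^+(M)$ is free, and evaluation at $y=0$ identifies $E^+(M)\otimes_Rk$ with $M_{x_0}$. By the graded Nakayama lemma the product map $E^+(M)\otimes_RE^+(M')\to E^+(M\otimes M')$ is an isomorphism.
\end{proof}

Let $\F$ be the category of pairs $(E^+,E^-)$ of free graded $R$-modules of finite rank, together with a graded identification $E^+[c_n^{-1}]=E^-[c_n^{-1}]$. Morphisms are the $R$-linear maps of degree zero that preserve both lattices. This is an even category, and $\Phi=(E^+,E^-)$ is a tensor functor $\T_n^+\to\F$.

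\begin{lem}\label{extend}
$\Phi$ extends to a tensor functor $\mathcal H_n^+\to\F$.
\end{lem}

\begin{proof}
Anti Kac modules are coinduced from the lower parabolic subgroup, on which $\xi$ and $c_1$ restrict to zero. So the functors $E^+$ and $E^-[c_1^{-1}]$ vanish on them. By \ref{R1} both functors descend to $Ho\T$, together with their product maps and their maps to $E^\pm[(c_1c_n)^{-1}]$.

Thus a morphism in $Ho\T$ between objects of $\T_n^+$ induces a map that preserves $E^+$ and $E^-[c_1^{-1}]$. It also preserves $E^+[c_n^{-1}]=E^-[c_n^{-1}]$. As $n\geq2$ and $E^-$ is free, we have $E^-[c_1^{-1}]\cap E^-[c_n^{-1}]=E^-$. Finally, $\F$ is idempotent complete.
\end{proof}

\subsection{Irreducibility}

\begin{prop}\label{full}
$\Hom_\F(\Phi X_\lambda,\Phi X_\mu)=\Hom_\T(X_\lambda,X_\mu)$.
\end{prop}

\begin{proof}
Let $M=X_\lambda^\vee\otimes X_\mu$. The left side is the part of degree zero of $E^+(M)\cap E^-(M)$. Suppose $u/\xi^i=v/\eta^j$ with $u,v\in\mathbb M(M)$. Since $\xi$ is injective, $\eta^lu\in\xi^i\mathbb M(M)$ for some $l$. By Proposition \ref{regular} the class $\eta$ is injective on $\mathbb M(M)/\xi^i$. So $u/\xi^i\in\mathbb M(M)$. Hence $E^+(M)\cap E^-(M)=\Hom^{ev}(\one,M)$.
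\end{proof}

\begin{lem}\label{connected}
The group $\Gamma_\F$ is connected.
\end{lem}

\begin{proof}
Let $\pi$ be a finite quotient. By the splitting theorem the algebra of functions on $\pi$ lifts to a commutative algebra $(A^+,A^-)$ in $\F$ with perfect trace form. The graded algebras $A^\pm\otimes_Rk$ are finite dimensional and reduced, so they are concentrated in degree zero. Hence $A^\pm\cong R^{|\pi|}$ as graded algebras. Since $R[c_n^{-1}]$ is a domain, $A^+$ and $A^-$ have the same primitive idempotents. So $(A^+,A^-)$ is a sum of unit objects. The regular representation of $\pi$ is therefore trivial, and $\pi=1$.
\end{proof}

\begin{thm}\label{irreducible}
Every $V_\lambda$ is irreducible under $K_n^0$, and hence under $H_n^0$.
\end{thm}

\begin{proof}
Lemmas \ref{functorial}, \ref{extend} and \ref{connected} give a homomorphism $\Gamma_\F\to K_n^0$ along which $V_\lambda$ restricts to $\Phi X_\lambda$. This object has positive dimension, and it is indecomposable by Proposition \ref{full}.
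\end{proof}

\section{Diagrams with two leaves}

Fix $t\geq2$ and $n\geq2$, and put $m=\min(t,n)$. The diagrams whose leaves have positions in $\{0,t\}$ are those of
\[ X_{t,r}=X_{[t,\dots,t,r,\dots,r]},\qquad 0\leq r\leq m, \]
where the first $r$ entries equal $t$. Such a diagram has $r$ nested cups at position $t$, $m-r$ nested cups at position $0$, and $n-m$ cups around all of these. So $\sdim X_{t,r}=\binom mr$, and $X_{t,m}=B^t$. The set of $\vee$'s is
\[ \Omega_r=[1-n+r,0]\cup[t-r+1,t]. \]

\begin{thm}\label{wedge}
For $0\leq r\leq m$ the module $\Lambda^rX_{t,1}$ is the direct sum of $X_{t,r}$ and a negligible module.
\end{thm}

We realize both sides in the cohomology of supergrassmannians. For $0<r<m$ let $Gr_r=G/P$ be the space of $(r|r)$-dimensional subspaces $W\subset\V$. Let $B(W)$ be the even Berezin line bundle on it, and put
\[ Y_r=\Sigma^{r(n-r)}R\Gamma(Gr_r,B(W)^t)\in D^b(\T). \]

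\subsection{Localization}
Let $u$ be a diagonal $n\times n$ matrix whose entries are linearly independent over $\mathbb Q$, and put $D=\left(\begin{smallmatrix}0&1\\u&0\end{smallmatrix}\right)\in\g_1$. Let $\omega(M)$ be the cohomology of $D$ on $\ker(D^2|M)$. This kernel is the space of invariants of the torus $\{\diag(s,s)\}$. Using total complexes, $\omega$ is a tensor functor from $D^b(\T)$ to super vector spaces. For $J\subset\{1,\dots,n\}$ let $W_J\subset\V$ be spanned by the even and the odd basis vectors with index in $J$. The next lemma is an instance of the localization principle of \cite{SS}.

\begin{lem}\label{local}
Evaluation at the points $W_J$, $|J|=r$, identifies $\omega(Y_r)$ with the even space $\bigoplus_Jk\,e_J$.
\end{lem}

\begin{proof}
Use the \v Cech complex of the standard affine charts. A zero of the vector field $D$ is a subspace stable under $D$ and $D^2$, so it is one of the $W_J$. The point $W_J$ lies only in its own chart.

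Let $U$ be an intersection of charts that contains no $W_J$. Then $\sum g_iD(f_i)=1$ for suitable even functions $g_i$ and odd functions $f_i$ on $U$. Let $f$ be the torus invariant part of $\sum g_if_i$. Then $D(f)-1$ is nilpotent and $D(f/D(f))=1$. Multiplication by $f/D(f)$ is a contracting homotopy, so $\omega$ kills the sections over $U$.

The chart around $W_J$ is the linear representation $L=\Hom(W_J,\V/W_J)$ of a Levi subgroup whose Lie algebra contains $D$. The sections over it are $B(W_J)^t\otimes S(L^\vee)$. Since $D^2$ is invertible on $L$, we have $\omega(L)=0$. So only the constant sections survive.
\end{proof}

\subsection{Decomposition of $Y_r$}

\begin{lem}\label{decomp}
We have $Y_r\cong\bigoplus_j\Sigma^jY_{r,j}$, where each $Y_{r,j}$ is a sum of modules $X_{t,s}$. In total $X_{t,s}$ occurs $\binom{n-m}{r-s}$ times. The module $X_{t,r}$ occurs in $Y_{r,0}$, and $\sum_jj\,\sdim Y_{r,j}=0$.
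\end{lem}

\begin{proof}
Step 1) Filter the structure sheaf by powers of its nilradical, and put $Q=\V/W$. The associated graded sheaf is $\Lambda(W_1\otimes Q_0^*\oplus W_0\otimes Q_1^*)$ on a product of two Grassmannians. By Cauchy's formula the graded pieces of $B(W)^t$ are the bundles
\[ (S_{\alpha'}Q_0^*\otimes S_\beta W_0\otimes\det W_0^{\,t})\boxtimes(S_{\beta'}Q_1^*\otimes S_\alpha W_1\otimes\det W_1^{-t}), \]
where $\alpha,\beta$ are partitions in an $r\times(n-r)$ box. We apply Bott's theorem with $\rho=(0,-1,\dots,1-n)$.

The $\rho$-shifted weight of the first factor is a sequence $(A,t+A')$. Here $A,A'\subset[1-n,0]$ are subsets of sizes $n-r$ and $r$, written in decreasing order. For the second factor we first negate and reverse the weight. The $\rho$-shift then gives a sequence $(t+\tilde A',\tilde A)$ with subsets of the same kind. Both $(\alpha,\beta)\mapsto(A,A')$ and $(\alpha,\beta)\mapsto(\tilde A,\tilde A')$ are bijections onto the set of such pairs.

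The cohomology of the piece $(\alpha,\beta)$ is zero or irreducible. It is the highest weight $G_0$-module of $X_{t,s}$ if and only if
\begin{equation}\label{sets}
A\sqcup(t+A')=\Omega_s=\tilde A\sqcup(t+\tilde A').
\end{equation}
It then lies in cohomological degree
\begin{equation}\label{bott}
r(n-r)+\inv(A,A')-\inv(\tilde A,\tilde A'),
\end{equation}
where $\inv(A,A')$ counts the pairs $(a,a')\in A\times A'$ with $a<t+a'$.

\smallskip\noindent
Step 2) The weights of the piece $(\alpha,\beta)$ have degree $rt+|\beta|-|\alpha|$. This is maximal only if $\alpha$ is empty and $\beta$ is the full box. In that case $A=\tilde A=[1-n+r,0]$ and $A'=\tilde A'=[1-r,0]$. So, up to parity, $X_{t,r}$ is a composition factor of the cohomology, in degree $r(n-r)$.

The centre of $U(\g)$ acts by a single character on the cohomology of the bundle of an irreducible $P$-module (see e.g.\ \cite{GS}). Hence $Y_r$ lies in the principal block. The $P$-module $\V$ has length two, so $\V\otimes Y_r$ involves at most two central characters. By \ref{R3} the factor $X_{t,r}$ accounts for two of them, namely those of $\theta_0$ and $\theta_t$. Again by \ref{R3}, every composition factor of the cohomology has its leaves in $\{0,t\}$. So it is some $X_{t,s}$, up to parity.

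\smallskip\noindent
Step 3) The intervals $[1-n,0]$ and $t+[1-n,0]$ have $n-m$ points in common. Only these points of $\Omega_s$ can be assigned to either $A$ or $t+A'$. So the first equation in \eqref{sets} has at most $\binom{n-m}{r-s}$ solutions, and this bounds the multiplicity of $X_{t,s}$. On the other hand, Lemma \ref{local} gives
\[ \sdim Y_r=\binom nr=\sum_s\binom{n-m}{r-s}\binom ms. \]
Hence all the bounds are attained, and every composition factor contributes positively to $\sdim Y_r$. This means that $Y_r$ is an iterated extension of objects $\Sigma^jX_{t,s}$. The extensions split, since $\Hom^{odd}(X_\lambda,X_\mu)=0$ by Lemmas \ref{torsionfree} and \ref{parity}.

As the bounds are attained, every solution of the first equation in \eqref{sets} satisfies the second, and gives one copy of $X_{t,s}$ in the degree \eqref{bott}. So $(A,A')\mapsto(\tilde A,\tilde A')$ permutes these solutions. The mean value of \eqref{bott} over them is therefore $r(n-r)$, which proves the last assertion.
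\end{proof}

\subsection{Proof of Theorem \ref{wedge}}
We use induction on $r$, for all $n$ at once. The cases $r\leq1$ are trivial.

Let $r=m$. By induction and \ref{R2} we have
\[ X_{t,1}^\vee\otimes\Lambda^mX_{t,1}\cong\Lambda^{m-1}X_{t,1}\cong X_{t,m-1}\cong X_{t,1}^\vee\otimes B^t \]
in $Rep(H_n)$. So the character $\chi=\Lambda^mX_{t,1}\otimes B^{-t}$ satisfies $X_{t,1}^\vee\otimes\chi\cong X^\vee_{t,1}$. It has finite order and is thus trivial on $H_n^0$. By Theorem \ref{irreducible} the isomorphism is a scalar, so $\chi=1$.

Now let $2\leq r<m$. For $GL(W)=GL(r|r)$, Lemma \ref{decomp} gives $Y_1(W)=X_{t,1}(W)$. The case just treated gives a map $Y_1(W)^{\otimes r}\to B(W)^t$ that induces a nonzero alternating form under $\omega$. Restriction to the subspaces of $W$ is a morphism $Y_1\to\Sigma^{n-r}Y_1(W)$ in the derived category of $P$-modules. We compose these maps and use Frobenius reciprocity to obtain $Y_1^{\otimes r}\to Y_r$.

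By Lemma \ref{local} this map sends $e_{a_1}\otimes\dots\otimes e_{a_r}$ to a nonzero multiple of $e_{\{a_1,\dots,a_r\}}$ if the $a_i$ are distinct, and it is alternating in the $a_i$. So it restricts to a morphism
\[ f\colon\Lambda^rY_1\to Y_r \]
for which $\omega(f)$ is bijective for every choice of $u$.

By Lemma \ref{decomp} we have $\Lambda^rY_1=\bigoplus_j\Sigma^jA_j$, where each $A_j$ is a sum of modules $\Lambda^sX_{t,1}$ with $s\leq r$, and $\sum_jj\,\sdim A_j=0$. Negative $\Ext$ groups vanish, so $f$ maps the terms with index $\geq j$ to the terms with index $\geq j$. Hence
\[ \sum_{i\geq j}\sdim A_i\ \leq\ \sum_{i\geq j}\sdim Y_{r,i} \]
for all $j$. The total dimensions and the first moments agree, so equality holds for all $j$. The component $f_0\colon A_0\to Y_{r,0}$ is therefore a module map for which $\omega(f_0)$ is bijective.

The element $\tau(D)$ is conjugate to the element $D$ attached to $-u$. So the twisted dual $f_0^*\colon Y_{r,0}\to A_0$ is bijective under $\omega$ as well. Since $Y_{r,0}$ is semisimple and $\omega$ kills none of its summands, $f_0f_0^*$ is an automorphism. Thus $X_{t,r}$ is a direct summand of $A_0$. By induction it is not a summand of $\Lambda^sX_{t,1}$ for $s<r$, so it is a summand of $\Lambda^rX_{t,1}$. The complement lies in $\T_n^+$ and has dimension zero, so it is negligible. \qed

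\section{The derived group}

\begin{thm}\label{derived}
Let $n\geq2$, and let $\Gamma$ be $K_n$ or $H_n$. The derived group of $\Gamma^0$ is
\[ G_n=\prod_{t\geq2}SL(V_{t,1})\times\prod_\lambda G_\lambda . \]
Here $V_{t,1}$ is the representation attached to $X_{t,1}$, and $\lambda$ runs over the congruence classes of diagrams with at least three leaves. The group $G_\lambda$ is $SO(V_\lambda)$ or $Sp(V_\lambda)$ if $\lambda$ is symmetric, and $SL(V_\lambda)$ otherwise.
\end{thm}

Let $\s$ be the derived algebra of $\Lie\Gamma$, and let $\s_\lambda$ be its image in $\mathfrak{sl}(V_\lambda)$. This image is semisimple, and it acts irreducibly by Theorem \ref{irreducible}. Every argument below involves only finitely many $V_\lambda$, so it takes place in an algebraic quotient of $\Gamma$. We prove the theorem and the lemmas by induction on $n$, starting from $H_1=\mathbb G_m$.

\subsection{Distinguishing the representations}
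Let $a(\lambda)$ be the mean position of the cups of $\lambda$.

\begin{lem}\label{centre}
There is a central element $z\in\Lie H_n$ that acts on each $V_\lambda$ by $a(\lambda)$.
\end{lem}

\begin{proof}
We claim that the generator of $\Lie H_1$ has mean eigenvalue $a(\lambda)$ on $V_\lambda$. Its central component is then the required element. The claim is clear for $n=1$. Let $n_i$ be the number of cups inside $C_i$, including $C_i$. Their endpoints fill an interval, so their positions add up to $n_ip(C_i)$. Counting shuffles gives $\dim V_{\lambda^{(i)}}=\frac{n_i}n\dim V_\lambda$. By induction the mean eigenvalue is
\[ \sum_i\frac{n_i}n\cdot\frac{na(\lambda)-p(C_i)}{n-1}=a(\lambda).\qedhere \]
\end{proof}

\begin{lem}\label{twist}
If $V_\lambda\cong V_\mu$ as $\s$-modules, then $\mu$ is a translate of $\lambda$. In particular $V_\lambda$ is selfdual for $\s$ if and only if $\lambda$ is symmetric.
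\end{lem}

\begin{proof}
This is trivial for $n=1$. For $n\geq2$ we have $V_\mu\cong V_\lambda\otimes\chi$ for a character $\chi$ of $\Lie\Gamma$. The numbers $a(\lambda^{(i)})$ decrease strictly with $i$. So the $V_{\lambda^{(i)}}$ are the eigenspaces of $z\in\Lie H_{n-1}$, and $V_{\mu^{(i)}}\cong V_{\lambda^{(i)}}\otimes\chi$ for all $i$. By induction $\mu^{(i)}$ is a translate of $\lambda^{(i)}$. The amount of translation is $\chi(z)$, independently of $i$. If there are several outer cups, then $\lambda=\lambda^{(1)}\cup\lambda^{(2)}$. Otherwise $\lambda$ arises from $\lambda^{(1)}$ by adding the enclosing cup. The same holds for $\mu$, and the claim follows.
\end{proof}

\subsection{The factors}
We use the following criterion \cite[Theorem 1.2]{K}: \emph{a semisimple subalgebra of $\End(V)$ that acts irreducibly and contains $h=\diag(1,0,\dots,0,-1)$ in some basis is $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$.}

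\begin{lem}\label{factors}
The image of $\s$ on $V_{t,1}$ is $\mathfrak{sl}(V_{t,1})$. If $\lambda$ has at least three leaves, then $\s_\lambda=\Lie G_\lambda$.
\end{lem}

\begin{proof}
By the criterion and Lemma \ref{twist} it suffices to find $h$. If $\dim V_{t,1}=2$, the claim follows from irreducibility. If $\dim V_{t,1}\geq3$, the diagram is not symmetric. The restriction to $H_{n-1}$ is then $V_{t,1}$ or $V_{t,1}\oplus k$, and the induction hypothesis provides $h$.

Let $\lambda$ have at least three leaves. If some outer cup is not a leaf, let $C_i$ be such a cup. Otherwise take $i=2$. Put $\mu=\lambda^{(i)}$. Either $\mu$ has at least three leaves, or $n=3$ and $\mu$ consists of two leaves. In both cases $G_{n-1}$ has a factor that acts on $V_\mu$ as a full classical group, and trivially on $V_\kappa$ for all $\kappa$ not congruent to $\mu$. If no other $\lambda^{(j)}$ is congruent to $\mu$, this factor provides $h$.

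Suppose then that $g\lambda^{(i)}=\lambda^{(j)}$ for an isometry $g$ and some $j\neq i$. If $g$ were a translation, iterating it would take every cup of $\lambda$ to $C_i$. All cups would then be leaves, with $C_i$ the first or the last one. Our choice of $i$ excludes this. So $g$ is a reflection. It exchanges $\lambda^{(i)}$ and $\lambda^{(j)}$ and preserves their union $\lambda$, so $j=q+1-i$ is unique. Moreover $\mu$ is not symmetric, since otherwise $\lambda^{(j)}$ would be a translate of it. Thus $\mu$ has at least three leaves, and $e=\dim V_\mu\geq6$.

The group $SL(V_\mu)$ normalizes $\s_\lambda$. It acts on
\[ V_\lambda=V_\mu\oplus V_\mu^\vee\oplus V' \]
trivially on $V'$. Let $w$ act on these three summands by $1,-1,0$. The centre of $SL(V_\mu)$ contains $\zeta^w$ for a primitive $e$-th root of unity $\zeta$. The eigenvalues of $\mathrm{ad}\,w$ lie in $[-2,2]$, so they are distinct modulo $e$. Hence $w$ normalizes $\s_\lambda$. Derivations of $\s_\lambda$ are inner and $w$ has trace zero, so $w\in\s_\lambda$ by Schur's lemma. Thus $\s_\lambda$ contains $\mathfrak{gl}(V_\mu)$, and a projector of rank one in $\mathfrak{gl}(V_\mu)$ acts as $h$.
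\end{proof}

\subsection{Proof of Theorem \ref{derived}}
By Theorem \ref{wedge} the character $B$ and the representations listed in the theorem generate $Rep(\Gamma)$. So the derived group embeds into the product, and by Lemma \ref{factors} it surjects onto each factor. The Lie algebras of the factors are simple, since three leaves force $\dim V_\lambda\geq6$. It remains to show that different factors have different kernels in $\s$.

Otherwise one simple Lie algebra is the full classical algebra of two of our representations. By Lemma \ref{twist} these are neither isomorphic nor dual. This is possible only through $\mathfrak{sl}_4\cong\mathfrak{so}_6$ or triality. So some $V_\lambda$ is orthogonal of dimension $6$ or $8$, where $\lambda$ is symmetric with at least three leaves.

Remove outer cups from $\lambda$ as long as there is only one. This does not change the dimension. If two outer cups remain, then by symmetry there are at least four leaves, and the dimension is at least $24$. If there are at least three outer cups and at least four cups, it is at least $12$. So exactly three equally spaced leaves remain. Removing the middle one gives a factor $SL(2)$ of $G_2$ that acts on $V_\lambda$ as the standard representation plus a trivial one. Hence $V_\lambda$ is not orthogonal, a contradiction. \qed

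\section{Comparison of the two semisimple quotients}

\subsection{The equality $K_n=H_n$}
The determinant formula \cite[Theorem 1.2]{HW23} states that $\Lambda^{\sdim X_\lambda}X_\lambda$ is the sum of a power of $B$ and a negligible module. It is used only in the next corollary.

\begin{cor}\label{equal}
The determinant formula implies that $K_n=H_n$ for $n\geq2$, and that this group is a connected extension
\[ 1\to G_n\to H_n\xrightarrow{\ B\ }\mathbb G_m\to1. \]
In particular $\T_n^+/\N\cong\mathcal H_n^+/\N$, and the invertible objects of this category are the powers of $B$.
\end{cor}

\begin{proof}
Let $g\in H_n$ satisfy $B(g)=1$. By the formula $g$ has determinant one on every $V_\lambda$. For symmetric $\lambda$ it preserves the bilinear form, whose values lie in a power of $B$. So $g\in G_n$, and $G_n\subset K_n$ by Theorem \ref{derived}. The character $B$ is surjective on the image of $H_1$, hence on $K_n$.
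\end{proof}

\subsection{Objects that do not come from irreducible representations}

\begin{prop}\label{larger}
Let $n\geq2$, and let $Y$ be the cone of $(c_1,c_2)\colon\one\to\one[2]\oplus\one[4]$. Then $Y$ is a simple object of $Ho\T/\N$. It is not a summand of any shift of a tensor product of irreducible representations.
\end{prop}

\begin{proof}
The functor $E^+$ is defined on $Ho\T$ by the proof of Lemma \ref{extend}. Up to a shift $E^+(Y)$ is the ideal $(c_1,c_2)\subset R$, which is indecomposable of rank one and not free. So exactly one indecomposable summand $Y'$ of $Y$ has $E^+(Y')\neq0$.

On the thick subcategory generated by $\one$, the functor $E^+\otimes_R\mathrm{Frac}(R)$ is a tensor functor by d\'evissage, so it computes dimensions. Hence $Y'$ has dimension one and the other summands are negligible. Thus $Y\cong Y'$ is simple in $Ho\T/\N$.

Indecomposable objects of nonzero dimension are isomorphic modulo $\N$ only if they are isomorphic. By \ref{R1} and \ref{R2}, such a summand of a tensor product of irreducible representations lies in $\mathcal H_n^+$ up to parity. By Lemma \ref{free} the functor $E^+$ takes free values on $\mathcal H^+_n$ and on its shifts. Since $E^+(Y')$ is not free, the claim follows.
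\end{proof}

\begin{thebibliography}{HW25}

\bibitem[AK]{AK} Y. Andr\'e, B. Kahn, \emph{Nilpotence, radicaux et structures mono\"{\i}dales}, Rend. Sem. Mat. Univ. Padova 108 (2002); erratum, ibid. 113 (2005).

\bibitem[B]{B} J. Brundan, \emph{Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\mathfrak{gl}(m|n)$}, J. Amer. Math. Soc. 16 (2003).

\bibitem[BS]{BS} J. Brundan, C. Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra IV: the general linear supergroup}, J. Eur. Math. Soc. 14 (2012).

\bibitem[Ca]{Ca} J. F. Carlson, \emph{Negative cohomology and the endomorphism ring of the trivial module}, arXiv:2007.07305.

\bibitem[CPS]{CPS} E. Cline, B. Parshall, L. Scott, \emph{Abstract Kazhdan--Lusztig theories}, T\^ohoku Math. J. 45 (1993).

\bibitem[D]{D} P. Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002).

\bibitem[GS]{GS} C. Gruson, V. Serganova, \emph{Cohomology of generalized supergrassmannians and character formulae for basic classical Lie superalgebras}, Proc. London Math. Soc. 101 (2010).

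\bibitem[HW]{HW} Th. Heidersdorf, R. Weissauer, \emph{Homotopy quotients and comodules of supercommutative Hopf algebras}, arXiv preprint, 2019.

\bibitem[HW21]{HW21} Th. Heidersdorf, R. Weissauer, \emph{Cohomological tensor functors on representations of the general linear supergroup}, Mem. Amer. Math. Soc. 270 (2021), no. 1320.

\bibitem[HW23]{HW23} Th. Heidersdorf, R. Weissauer, \emph{On classical tensor categories attached to the irreducible representations of the general linear supergroups $GL(n|n)$}, Selecta Math. 29 (2023), Paper No. 34; arXiv:1805.00384.

\bibitem[HW25]{HW25} Th. Heidersdorf, R. Weissauer, \emph{Semisimplifications and representations of the general linear supergroup}, arXiv:2501.05298.

\bibitem[K]{K} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton, 1990.

\bibitem[OS]{OS} P. O'Sullivan, \emph{The structure of certain rigid tensor categories}, C. R. Math. Acad. Sci. Paris 340 (2005).

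\bibitem[SS]{SS} V. Serganova, A. Sherman, \emph{Localization theorem for homological vector fields}, arXiv:2210.13264.

\bibitem[So]{So} W. Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990).

\end{thebibliography}

\end{document}
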